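# Extending stable equivalences of Morita type from corner algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Pan and Xi proved that a stable equivalence of Morita type induces one between the Auslander–Yoneda algebras of generators. We replace the Auslander–Yoneda algebra by an arbitrary finite-dimensional algebra $\Lambda$ with an idempotent $e$, over any field. We give a necessary and sufficient condition for a stable equivalence of Morita type starting at $e\Lambda e$ to extend to $\Lambda$, construct the extension, and prove a uniqueness theorem. The condition always holds when $e$ is $\nu$-stable. Consequently, up to Morita equivalence, the stable equivalences of Morita type starting at an algebra correspond bijectively to those starting at its Frobenius part. We also prove a converse to the Chen–Pan–Xi theorem.

## 1. Introduction

### 1.1. Conventions

Let $k$ be a field, $\otimes=\otimes_k$ and $D=\operatorname{Hom}_k(-,k)$. Algebras and modules are finite-dimensional unless stated otherwise. Modules are left modules. Maps in endomorphism rings are composed from left to right.

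A *stable equivalence of Morita type* from $A$ to $B$ [Br] is a pair of bimodules $({}_AM_B,{}_BN_A)$, projective on each side, with
$$M\otimes_BN\cong A\oplus P,\qquad N\otimes_AM\cong B\oplus Q$$
for projective bimodules $P$ and $Q$. We call $P$ the *defect*.

The pair is *reduced* if $A,B$ have no separable blocks and $M,N$ have no nonzero projective bimodule summands. The separable blocks of $A$ are exactly the indecomposable projective summands of the bimodule $A$. By Krull–Schmidt, deleting separable blocks and projective summands turns any pair into a reduced one. So nothing is lost by considering reduced pairs, which we call *reduced equivalences*.

Let $\operatorname{St}(A)$ be the set of reduced equivalences starting at $A$, modulo Morita equivalence of the target. Thus $[B,N]=[B',N']$ if $N'\cong L\otimes_BN$ for an invertible $B'$-$B$-bimodule $L$. We allow the zero algebra, and $\operatorname{St}(0)$ is a point.

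Let $\nu=D\operatorname{Hom}_\Lambda(-,\Lambda)$. A projective $\Lambda$-module $V$ is *$\nu$-stable* if $\operatorname{add}\nu V=\operatorname{add}V$. An idempotent $e$ is *$\nu$-stable* if $\Lambda e$ is. If $\operatorname{add}\Lambda e$ is the largest $\nu$-stable class of projectives, the self-injective algebra $e\Lambda e$ is the *Frobenius part* of $\Lambda$ [MV, HX].

### 1.2. Previous results

*Restriction.* Let $(\widetilde M,\widetilde N)$ be a reduced equivalence from $\Lambda$ to $\Gamma$ with defect $\widetilde P$. Let $e\in\Lambda$ and $f\in\Gamma$ be idempotents with
$$\widetilde Pe\in\operatorname{add}\Lambda e,\qquad \operatorname{add}\Gamma f=\operatorname{add}\widetilde Ne.\tag{R}$$
Chen, Pan and Xi [CPX, Theorem 1.2] proved, for algebras without semisimple blocks, that $(e\widetilde Mf,f\widetilde Ne)$ is a stable equivalence of Morita type from $e\Lambda e$ to $f\Gamma f$. The $\nu$-stable case is due to Dugas and Martínez-Villa [DM]. We say that an equivalence starting at $e\Lambda e$ *extends to $\Lambda$* if it is isomorphic to such a restriction.

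*Extension.* The strongest results known to us in the opposite direction require either a special algebra or a special equivalence.

* Let $(M,N)$ be a stable equivalence of Morita type from $A$ to $B$, and let $X$ be a generator of $A$-mod. Liu and Xi [LX] obtained such an equivalence between $\operatorname{End}_A(X)$ and $\operatorname{End}_B(N\otimes_AX)$. The main theorem of [CPX] does the same for the Auslander–Yoneda algebras $E^\Phi_A(X)$ and $E^\Phi_B(N\otimes_AX)$, for finite admissible $\Phi$. Pan [P1] proved the analogue for Beilinson–Green algebras.
* Hu and Xi [HX, Section 4] treat arbitrary $\Lambda$ and $\nu$-stable $e$ by extending tilting complexes. Their stable equivalence must be *induced by a derived equivalence*, which is not always the case (see [LL]).

For self-injective $\Lambda$, Zhang [Z] recently identified the stable category of a $\nu$-stable corner with a simple-minded reduction of the stable category of $\Lambda$. That identification does not itself construct a new algebra or bimodules.

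### 1.3. New results

We remove both restrictions.

**Theorem A (extension).** *Let*
$$\Lambda=\begin{pmatrix}A&U\\V&R\end{pmatrix},\qquad e=\begin{pmatrix}1&0\\0&0\end{pmatrix},$$
*be any algebra without separable blocks, decomposed with respect to an idempotent $e$. Let $(M,N)$ be a reduced equivalence from $A$ to $B$ with defect $P$. There is an explicit algebra*
$$\Gamma=\begin{pmatrix}B&N\otimes_AU\\ V\otimes_AM&\ R\oplus(V\otimes_AP\otimes_AU)\end{pmatrix},\qquad f=\begin{pmatrix}1&0\\0&0\end{pmatrix},\tag{1}$$
*with $\Gamma/\Gamma f\Gamma\cong\Lambda/\Lambda e\Lambda$, such that the following are equivalent.*

* *(a) $(M,N)$ extends to $\Lambda$.*
* *(b) The projective $\Lambda$-module $\Lambda e\otimes_AP$ is $\nu$-stable.*
* *(c) The map $\Lambda e\otimes_AP\to\operatorname{Hom}_A(e\Lambda,P)$, $x\otimes p\mapsto(y\mapsto (yx)p)$, is bijective.*
* *(d) $(M,N)$ is the restriction of a reduced equivalence from $\Lambda$ to the algebra (1).*

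*Whether or not these conditions hold, $\Lambda$ and $\Gamma$ are singularly equivalent of Morita type with level $1$ in the sense of [W].*

Let $\operatorname{St}_e(\Lambda)\subseteq\operatorname{St}(\Lambda)$ consist of the classes whose defect lies in $\operatorname{add}\Lambda e$ as a left module.

**Theorem B (uniqueness and classification).** *Let $\Lambda$ have no separable blocks, let $e\in\Lambda$ be an idempotent, and put $A=e\Lambda e$.*

1. *If $A$ has no separable blocks, restriction is a bijection from $\operatorname{St}_e(\Lambda)$ onto the set of classes in $\operatorname{St}(A)$ satisfying (b). Its inverse is the construction of Theorem A.*
2. *If $e$ is $\nu$-stable, then $A$ has no separable blocks and restriction is a bijection $\operatorname{St}_e(\Lambda)\to\operatorname{St}(A)$.*
3. *If $A$ is the Frobenius part of $\Lambda$, restriction is a bijection*
$$\operatorname{St}(\Lambda)\xrightarrow{\ \sim\ }\operatorname{St}(A).$$

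By part 3, the algebras stably equivalent of Morita type to $\Lambda$ are exactly the algebras (1) built from its Frobenius part, up to Morita equivalence and separable blocks. The opening question of [CPX] asks how to construct stable equivalences of Morita type for finite-dimensional algebras. Theorem B reduces that question completely to self-injective algebras.

The results are also new for self-injective $\Lambda$. If $\Lambda$ is symmetric, every idempotent is $\nu$-stable, so *every reduced equivalence starting at any corner of $\Lambda$ extends to $\Lambda$*.

For Auslander–Yoneda algebras, whose definition is recalled in Section 5, consider the condition

**(H)** $\Phi$ is finite, and either $\Phi=\{0\}$ or $\operatorname{Hom}_A(X',A)\ne0$ for every nonzero summand $X'$ of $X$.

The condition on summands is automatic when every simple module embeds in $A$, for example when $A$ is self-injective or local.

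**Theorem C (induction and its converse).** *Let $A$ have no separable blocks, let $X$ be a generator of $A$-mod, and let $\Phi$ be admissible.*

1. *For every reduced equivalence $(M,N)$ from $A$ to $B$, the algebras $E_A^\Phi(X)$ and $E_B^\Phi(N\otimes_AX)$ are stably equivalent of Morita type. Here $\Phi$ may be infinite.*
2. *Under (H), this construction is a bijection $\operatorname{St}(A)\to\operatorname{St}(E_A^\Phi(X))$. Hence every algebra without separable blocks that is stably equivalent of Morita type to $E^\Phi_A(X)$ is Morita equivalent to some $E_B^\Phi(N\otimes_AX)$.*
3. *Let $(A,X,\Phi)$ and $(B,Y,\Phi')$ satisfy (H), where $X,Y$ are generator-cogenerators and $B$ has no separable blocks. Then $E^\Phi_A(X)$ and $E_B^{\Phi'}(Y)$ can be stably equivalent of Morita type only if some reduced equivalence from $A$ to $B$ satisfies $\operatorname{add}(N\otimes_AX)=\operatorname{add}Y$. In that case $E_A^\Psi(X)$ and $E_B^\Psi(Y)$ are stably equivalent of Morita type for every admissible $\Psi$.*

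For finite $\Phi$, part 1 recovers the main theorem of [CPX] as a special case of our construction. Part 3 was known for self-injective $A,B$ with $\Phi=\Phi'$, and for $\Phi=\Phi'=\{0\}$ [CPX, Theorem 5.2 and Corollary 4.7]. Part 2 assumes nothing about the form of the second algebra. It fails without (H), by Example 5.2.

The method is as follows. Following [DM], we encode an equivalence by a ring extension $A\subseteq C$. We then enlarge the corner $A$ of $\Lambda$ to $C$, obtaining an algebra $\Delta$. The kernel of the multiplication $\Delta\otimes_\Lambda\Delta\to\Delta$ is always a projective bimodule. Under (b) it is also injective, so the multiplication splits.

## 2. Reduced equivalences as ring extensions

The results of this section are essentially due to Dugas and Martínez-Villa [DM], who assume that the semisimple quotients are separable. See also [CPX, Lemma 4.1] and [P2]. We include proofs valid over any field.

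**Lemma 2.1.** *Let $(M,N)$ be a reduced equivalence from $A$ to $B$. Then $M\cong\operatorname{Hom}_B(N,B)$ and $N\cong\operatorname{Hom}_A(M,A)$ as bimodules. Under the first identification, the unit*
$$\eta:A\to M\otimes_BN=\operatorname{End}_B(N)$$
*is a split monomorphism of bimodules with projective cokernel. The evaluation $N\otimes_AM\to B$ is a split epimorphism of bimodules with projective kernel.*

*Proof.* For algebras $S,T$, call an $S$-$T$-bimodule *negligible* if it is a summand of $Y\otimes T$ for some $S$-module $Y$. If $W$ is negligible, the action map $W\otimes T\to W$ splits. So a negligible bimodule that is projective on the left is a projective bimodule. In particular $A$, $B$ and $M$ have no nonzero negligible summands.

Neither has $N^\vee=\operatorname{Hom}_B(N,B)$. Indeed, the $B$-dual $W'$ of such a summand is a summand both of $N$ and of some $B\otimes DY$. Thus $B\otimes W'\to W'$ splits and $W'_A$ is projective. So $W'$ is a projective summand of $N$, and $W'=0$.

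Let $\mathcal Q(S,T)$ be the category of $S$-$T$-bimodules that are projective on the right, modulo maps factoring through negligible ones. Tensoring on the left with a right-projective bimodule preserves right projectivity and negligibility. Tensoring on the left with $P$ or $Q$ makes every right-projective bimodule negligible. Hence
$$N\otimes_A-:\mathcal Q(A,T)\to\mathcal Q(B,T)$$
is an equivalence with quasi-inverse $M\otimes_B-$.

The adjunction $(N\otimes_A-,N^\vee\otimes_B-)$ descends to these categories. There its unit and counit are therefore invertible, and $N^\vee\otimes_B-\cong M\otimes_B-$. Taking $T=A$ and $T=B$, we find that $\eta$, the evaluation, and some map $M\to N^\vee$ become invertible in the quotients.

Suppose that $h:W\to W'$ becomes invertible and that $W$ has no nonzero negligible summand. Endomorphisms of $W$ factoring through negligible bimodules lie in $\operatorname{rad}\operatorname{End}(W)$. So $h$ is a split monomorphism, and its cokernel is negligible. The dual statement also holds.

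This gives $M\cong N^\vee$ and both splittings. The two complements are negligible and projective on the left, so they are projective bimodules. Finally $N\cong\operatorname{Hom}_A(M,A)$ by symmetry. ∎

A *support idempotent* for the defect $P$ is an idempotent $\varepsilon\in A$ with $\operatorname{add}A\varepsilon=\operatorname{add}{}_AP$.

**Lemma 2.2.** *Let $P$ be the defect of a reduced equivalence starting at $A$.*

1. *A support idempotent $\varepsilon$ is $\nu$-stable, and $P\in\operatorname{add}(A\varepsilon\otimes\varepsilon A)$.*
2. *If $e$ is an idempotent with $Pe\in\operatorname{add}Ae$, then $Pe$ is $\nu$-stable.*

*Proof.* Lemma 2.1 gives
$$\operatorname{Hom}_A(M\otimes_BN,A)\cong\operatorname{Hom}_B(N,\operatorname{Hom}_A(M,A))\cong\operatorname{End}_B(N)\cong M\otimes_BN.$$
Cancelling $A$, we get $\operatorname{Hom}_A(P,A)\cong P$ as bimodules.

Let the $Ae_i$ represent the indecomposable projective modules. An indecomposable projective bimodule $W$ is a summand of $Ae_i\otimes e_jA$ for a unique pair $(i,j)$, its *type*. Then ${}_AW$ is a sum of copies of $Ae_i$, and $W_A$ is a sum of copies of $e_jA$. Let $\mathcal T$ be the set of types occurring in $P$. We have
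$$\operatorname{Hom}_A(Ae_i\otimes e_jA,A)\cong D(e_jA)\otimes e_iA.$$
So if $(i,j)\in\mathcal T$, then $\nu(Ae_j)=D(e_jA)$ is projective, say isomorphic to $Ae_{\nu j}$, and $(\nu j,i)\in\mathcal T$.

The map $(i,j)\mapsto(\nu j,i)$ is injective, so it permutes $\mathcal T$. The sets of first and of second coordinates of $\mathcal T$ therefore coincide, and this set is permuted by $\nu$. This proves part 1.

For part 2, note that $Ae_i$ is a summand of $Pe$ exactly when some $(i,j)\in\mathcal T$ has $e_jAe\neq0$. Suppose this holds. Then $Ae_i\in\operatorname{add}Ae$, so $e_iAe\ne0$. The type $(\nu j,i)$ now shows that $Ae_{\nu j}$ is a summand of $Pe$. Repeating the argument with the type $(\nu i,\nu j)$ shows that $Ae_{\nu i}$ is a summand of $Pe$. Thus $\nu$ permutes the isomorphism classes of indecomposable summands of $Pe$. ∎

For an extension $A\subseteq C$ of possibly infinite-dimensional algebras with the same identity, put
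$$K(C|A)=\ker(C\otimes_AC\to C).$$
Since $C\otimes_AC=K(C|A)\oplus(C\otimes1)$, projection gives an isomorphism of $C$-$A$-bimodules
$$\pi:K(C|A)\xrightarrow{\sim}C\otimes_A(C/A).\tag{2}$$

Call the extension *stable* if the following hold:

* $C/A$ is a projective $A$-bimodule, finitely generated on each side;
* $K(C|A)$ is a projective $C$-bimodule;
* the multiplication $C\otimes_AC\to C$ splits as a map of $C$-bimodules.

Then $({}_AC_C,{}_CC_A)$ is a stable equivalence of Morita type with defect $C/A$. A stable extension of finite-dimensional algebras is *reduced* if $A$ has no separable blocks and ${}_CC_A$ has no nonzero projective summand.

**Lemma 2.3.** *Let $A$ have no separable blocks.*

1. *The map $[B,N]\mapsto\operatorname{End}_B(N)$ identifies $\operatorname{St}(A)$ with the set of reduced stable extensions of $A$, up to isomorphisms fixing $A$.*
2. *If $A\subseteq C$ is reduced stable and $\varepsilon$ is a support idempotent for $C/A$, then $\varepsilon$ is $\nu$-stable in $C$ and $K(C|A)\in\operatorname{add}(C\varepsilon\otimes\varepsilon C)$.*
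3. *If $A\subseteq C$ is stable and $C/A\in\operatorname{add}(A\varepsilon\otimes\varepsilon A)$ for an idempotent $\varepsilon\in A$, then every projective summand of ${}_CC_A$ lies in $\operatorname{add}(C\varepsilon\otimes\varepsilon A)$.*

*Proof.* 1. Put $C=\operatorname{End}_B(N)$. By Lemma 2.1, ${}_BN$ is a progenerator. So $N$ is an invertible $B$-$C$-bimodule with inverse $M$. Applying $M\otimes_B-\otimes_BN$ to the evaluation gives the multiplication $C\otimes_AC\to C$. Hence $A\subseteq C$ is stable. It is reduced because ${}_CC_A=M\otimes_BN$ is the image of $N$ under a Morita equivalence.

Conversely, let $A\subseteq C$ be reduced stable. A separable block $S$ of $C$ is a summand of $S\otimes S$, so it would be a projective summand of ${}_CC_A$. Thus $C$ has no separable blocks. Deleting the projective summands of ${}_AC_C$ gives a reduced equivalence $(M',{}_CC_A)$. By Lemma 2.1, $M'\cong\operatorname{Hom}_C(C,C)={}_AC_C$, so nothing was deleted. The map $C\mapsto[C,{}_CC_A]$ is the required inverse.

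2. The bimodule $K(C|A)$ is the defect of the inverse equivalence. By (2), $\varepsilon$ is a support idempotent for it. Apply Lemma 2.2.

3. Such a summand $W$ is projective as an $A$-bimodule and is a summand of $A\oplus C/A$. Since $A$ has no projective bimodule summand, ${}_AW_A\in\operatorname{add}(A\varepsilon\otimes\varepsilon A)$. The surjection $C\otimes_AW\to W$ splits, which proves the claim. ∎

## 3. Enlarging a corner

In this section $\Lambda$ may be infinite-dimensional, but $A=e\Lambda e$ is finite-dimensional. We call an idempotent $\varepsilon\in\Lambda$ *$\nu$-stable* if $\Lambda\varepsilon$ and $\varepsilon\Lambda$ are finite-dimensional and $\operatorname{add}\Lambda\varepsilon=\operatorname{add}D(\varepsilon\Lambda)$. Dualizing gives $\operatorname{add}\varepsilon\Lambda=\operatorname{add}D(\Lambda\varepsilon)$. Hence, for $\nu$-stable $\varepsilon$,
$$\operatorname{add}(\Lambda\varepsilon\otimes\varepsilon\Lambda)=\operatorname{add}D(\Lambda\varepsilon\otimes\varepsilon\Lambda)\ \text{ consists of projective-injective bimodules.}\tag{3}$$

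### 3.1. The construction

Let $A\subseteq C$ be a finite-dimensional extension such that $C/A$ is a projective $A$-bimodule. Choose a bimodule decomposition $C=A\oplus P$. On the $\Lambda$-bimodule
$$I=\Lambda e\otimes_AC\otimes_Ae\Lambda$$
define an associative product by
$$(x\otimes c\otimes y)(x'\otimes c'\otimes y')=x\otimes c(yx')c'\otimes y'.$$
This makes sense because $yx'\in A$. The product is a $\Lambda$-bimodule map $I\otimes_\Lambda I\to I$. So $\Lambda\oplus I$ is an algebra under
$$(\lambda,u)(\lambda',u')=(\lambda\lambda',\ \lambda u'+u\lambda'+uu').$$

Let $J$ be the span of the elements $(xy,-x\otimes e\otimes y)$ with $x\in\Lambda e$ and $y\in e\Lambda$. It is a $\Lambda$-subbimodule. We have $JI=0$, because
$$x(yx')\otimes c\otimes y'-x\otimes(yx')c\otimes y'=0.$$
Similarly $IJ=0$. Thus $J$ is an ideal, and we define
$$\Delta=\Lambda[C]:=(\Lambda\oplus I)/J.$$

Put $\widetilde P=\Lambda e\otimes_AP\otimes_Ae\Lambda$. Then $I=(\Lambda e\otimes_Ae\Lambda)\oplus\widetilde P$. Up to sign, $J$ is the graph of the multiplication $\Lambda e\otimes_Ae\Lambda\to\Lambda$. Therefore $\Lambda$ is a subalgebra of $\Delta$, and
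$$\Delta=\Lambda\oplus\widetilde P\quad\text{as $\Lambda$-bimodules},\qquad \widetilde P\in\operatorname{add}(\Lambda e\otimes e\Lambda).\tag{4}$$

The map $c\mapsto e\otimes c\otimes e$ is an algebra homomorphism $C\to e\Delta e$ fixing $A$. By (4) it is bijective, and we identify $e\Delta e=C$. The class of $x\otimes c\otimes y$ is then the product $xcy$. Again by (4), multiplication gives isomorphisms
$$\Lambda e\otimes_AC\cong\Delta e,\qquad C\otimes_Ae\Lambda\cong e\Delta,\qquad \Lambda e\otimes_A(C/A)\otimes_Ae\Lambda\cong\Delta/\Lambda.\tag{5}$$
Finally $\Delta e\Delta=\Lambda e\Lambda\oplus\widetilde P$, so
$$\Delta/\Delta e\Delta\cong\Lambda/\Lambda e\Lambda.\tag{6}$$

**Lemma 3.1 (recognition).** *Let $\Lambda\subseteq\Delta'$ be an extension with $\Delta'/\Lambda\in\operatorname{add}(\Lambda e\otimes e\Lambda)$, and put $C=e\Delta'e$. Then $C/A$ is a finite-dimensional projective $A$-bimodule, and $\Lambda[C]\cong\Delta'$ by an isomorphism fixing $\Lambda$.*

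*Proof.* Put $W=\Delta'/\Lambda$. Then $C/A=eWe\in\operatorname{add}(A\otimes A)$. The formula $(\lambda,x\otimes c\otimes y)\mapsto\lambda+xcy$ defines an algebra homomorphism that kills $J$. The induced map $\Lambda[C]\to\Delta'$ fixes $\Lambda$. Modulo $\Lambda$, it is the multiplication
$$\Lambda e\otimes_AeWe\otimes_Ae\Lambda\to W.$$
This map is natural in $W$ and bijective for $W=\Lambda e\otimes e\Lambda$. It is therefore bijective for our $W$. ∎

**Lemma 3.2 (the multiplication kernel).** *For $\Delta=\Lambda[C]$ there is an isomorphism of $\Delta$-bimodules*
$$\Delta e\otimes_CK(C|A)\otimes_Ce\Delta\ \cong\ K(\Delta|\Lambda).$$
*In particular $eK(\Delta|\Lambda)e\cong K(C|A)$.*

*Proof.* Define a $\Delta$-bimodule map from the left side to the right side by
$$\theta\Big(s\otimes\big(\textstyle\sum_ic_i\otimes c_i'\big)\otimes t\Big)=\sum_isc_i\otimes c_i't.$$
By (5) and (2) there are bijections
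$$\begin{aligned}\Delta e\otimes_CK(C|A)\otimes_Ce\Delta&\cong\Delta e\otimes_CK(C|A)\otimes_Ae\Lambda\\&\cong\Delta e\otimes_A(C/A)\otimes_Ae\Lambda\\&\cong\Delta\otimes_\Lambda(\Delta/\Lambda).\end{aligned}$$
For $t\in e\Lambda$, their composite sends $s\otimes(\sum_ic_i\otimes c_i')\otimes t$ to $\sum_isc_i\otimes\overline{c_i't}$. Such elements span the source. So the composite is $\theta$ followed by the bijection (2) for $\Lambda\subseteq\Delta$. Hence $\theta$ is bijective. ∎

### 3.2. Splitting the multiplication

For a $\Lambda$-module $Y$, consider the natural map
$$\rho_Y:Y\to\operatorname{Hom}_A(e\Lambda,eY),\qquad v\mapsto(y\mapsto yv).$$

**Lemma 3.3.** *An idempotent $\varepsilon\in A$ is $\nu$-stable in $\Lambda$ if and only if it is $\nu$-stable in $A$, the module $\Lambda\varepsilon$ is finite-dimensional, and $\rho_{\Lambda\varepsilon}$ is bijective.*

*Proof.* We have $eD(\varepsilon\Lambda)=D(\varepsilon A)$. The map $\rho_{D(\varepsilon\Lambda)}$ is the adjunction isomorphism
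$$D(\varepsilon\Lambda)=D(\varepsilon A\otimes_Ae\Lambda)\cong\operatorname{Hom}_A(e\Lambda,D(\varepsilon A)).$$
Suppose $\operatorname{add}\Lambda\varepsilon=\operatorname{add}D(\varepsilon\Lambda)$. Then $\rho_{\Lambda\varepsilon}$ is bijective, and multiplying by $e$ gives $\operatorname{add}A\varepsilon=\operatorname{add}D(\varepsilon A)$.

Conversely, apply $\operatorname{Hom}_A(e\Lambda,-)$ to the last equality. If $\rho_{\Lambda\varepsilon}$ is bijective, we obtain $\operatorname{add}\Lambda\varepsilon=\operatorname{add}D(\varepsilon\Lambda)$. In particular $\varepsilon\Lambda$ is finite-dimensional if $\Lambda\varepsilon$ is. ∎

**Proposition 3.4.** *Let $A\subseteq C$ be a reduced stable extension with support idempotent $\varepsilon$, and put $\Delta=\Lambda[C]$.*

1. *We have $\Delta/\Lambda\in\operatorname{add}(\Lambda\varepsilon\otimes\varepsilon\Lambda)$ and $K(\Delta|\Lambda)\in\operatorname{add}(\Delta\varepsilon\otimes\varepsilon\Delta)$.*
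2. *If $\varepsilon$ is $\nu$-stable in $\Lambda$, then $\Lambda\subseteq\Delta$ is stable.*
3. *If in addition $\Lambda$ is finite-dimensional without separable blocks, then $\Lambda\subseteq\Delta$ is reduced.*

*Proof.* 1. The first claim follows from (5) and Lemma 2.2. The second follows from Lemmas 3.2 and 2.3(2).

2. We show that $\varepsilon$ is $\nu$-stable in $\Delta$. It is $\nu$-stable in $C=e\Delta e$ by Lemma 2.3(2). As an $A$-module, $C\varepsilon=A\varepsilon\oplus P\varepsilon$ lies in $\operatorname{add}A\varepsilon$. So, as a $\Lambda$-module,
$$\Delta\varepsilon\cong\Lambda e\otimes_AC\varepsilon\in\operatorname{add}\Lambda\varepsilon.$$
By Lemma 3.3 for $\Lambda$, the module $\Delta\varepsilon$ is finite-dimensional and the map $\Delta\varepsilon\to\operatorname{Hom}_A(e\Lambda,C\varepsilon)$ is bijective. This map factors as
$$\Delta\varepsilon\longrightarrow\operatorname{Hom}_C(e\Delta,C\varepsilon)\longrightarrow\operatorname{Hom}_A(e\Lambda,C\varepsilon).$$
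The first arrow is the map $\rho$ for the algebra $\Delta$. The second is restriction, which is bijective because $e\Delta\cong C\otimes_Ae\Lambda$. So the first arrow is bijective. By Lemma 3.3 for $\Delta$, the idempotent $\varepsilon$ is $\nu$-stable in $\Delta$.

By part 1 and (3), $K(\Delta|\Lambda)$ is a projective and injective $\Delta$-bimodule. Hence
$$0\to K(\Delta|\Lambda)\to\Delta\otimes_\Lambda\Delta\to\Delta\to0$$
splits. Also $\Delta/\Lambda$ is a finite-dimensional projective bimodule by part 1. So the extension is stable.

3. Let $W$ be a projective summand of ${}_\Delta\Delta_\Lambda$. By Lemma 2.3(3), $W\in\operatorname{add}(\Delta\varepsilon\otimes\varepsilon\Lambda)$. So $W$ is generated by $eWe$, and $eWe\in\operatorname{add}(C\varepsilon\otimes\varepsilon A)$ is a projective summand of ${}_CC_A$. Thus $eWe=0$ and $W=0$. ∎

## 4. Proofs of Theorems A and B

### Proof of Theorem A

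Put $C=\operatorname{End}_B(N)$ and $\Delta=\Lambda[C]$. Let $\varepsilon\in A$ be a support idempotent for $P$.

*The algebra $\Gamma$.* Since $M$ is an invertible $C$-$B$-bimodule with inverse $N$, the module
$$T=(\Delta e\otimes_CM)\oplus\Delta(1-e)$$
is a progenerator of $\Delta$-mod. Let $\Gamma=\operatorname{End}_\Delta(T)$, and let $f$ be the projection onto the first summand. The four corners of $\Gamma$ are
$$\operatorname{End}_C(M)=B,\qquad N\otimes_Ce\Delta(1-e),\qquad(1-e)\Delta e\otimes_CM,\qquad(1-e)\Delta(1-e).$$
By (4) and (5), these are the entries of (1).

The algebras $\Gamma/\Gamma f\Gamma$ and $\Delta/\Delta e\Delta$ both equal $\operatorname{End}_\Delta(\Delta(1-e))$ modulo the maps factoring through $\operatorname{add}\Delta e$. So (6) gives $\Gamma/\Gamma f\Gamma\cong\Lambda/\Lambda e\Lambda$.

*(b) $\Leftrightarrow$ (c).* We have $\operatorname{add}(\Lambda e\otimes_AP)=\operatorname{add}\Lambda\varepsilon$, and the map in (c) is $\rho_{\Lambda e\otimes_AP}$. Since $\varepsilon$ is $\nu$-stable in $A$, Lemma 3.3 applies.

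*(b) $\Rightarrow$ (d).* By Proposition 3.4, $\Lambda\subseteq\Delta$ is a reduced stable extension. Composing with the Morita equivalence given by $T$ yields the reduced equivalence
$$\widetilde M={}_\Lambda T_\Gamma,\qquad\widetilde N=\operatorname{Hom}_\Delta(T,\Delta)$$
from $\Lambda$ to $\Gamma$, with defect $\widetilde P$. Condition (R) holds, because $\widetilde Pe=\Lambda e\otimes_AP$ and $\operatorname{add}\Delta e=\operatorname{add}(\Delta e\otimes_CM)$. Moreover $e\widetilde Mf\cong M$ and $f\widetilde Ne\cong\operatorname{Hom}_C(M,C)\cong N$.

*(d) $\Rightarrow$ (a)* is trivial.

*(a) $\Rightarrow$ (b).* Let $(M,N)$ be the restriction of a reduced equivalence $(M',N')$ from $\Lambda$ to $\Gamma'$, with defect $P'$ and idempotent $f'\in\Gamma'$. Since $N'e\in\operatorname{add}\Gamma'f'$, we have
$$A\oplus P\cong eM'f'\otimes_{f'\Gamma'f'}f'N'e\cong eM'\otimes_{\Gamma'}N'e\cong A\oplus eP'e.$$
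Thus $P\cong eP'e$. Since $P'e\in\operatorname{add}\Lambda e$, it follows that $\Lambda e\otimes_AP\cong P'e$. This module is $\nu$-stable by Lemma 2.2(2).

*The singular equivalence.* Level $1$ means that there are two bimodules, projective on each side, whose tensor products agree with the first syzygies of the regular bimodules up to projective summands. This notion is Morita invariant, so we may use $\Delta$ in place of $\Gamma$.

Take ${}_\Lambda\Delta_\Delta$ and the $\Delta$-$\Lambda$-bimodule $L=\ker(\Delta\otimes\Lambda\to\Delta)$. By (4), both are projective on each side. The $\Lambda$-bimodule $\Delta\otimes_\Delta L=L$ is a syzygy of $\Lambda\oplus\widetilde P$, as required. On the other side, $L\otimes_\Lambda\Delta$ is the kernel of $\Delta\otimes\Delta\to\Delta\otimes_\Lambda\Delta$. So there is an exact sequence
$$0\to L\otimes_\Lambda\Delta\to\ker(\Delta\otimes\Delta\to\Delta)\to K(\Delta|\Lambda)\to0.$$
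Its last term is projective by Proposition 3.4(1), which completes the proof. ∎

### Proof of Theorem B

1. We use Lemma 2.3(1) to work with reduced stable extensions. Let $[\Gamma,\widetilde N]\in\operatorname{St}_e(\Lambda)$ correspond to $\Delta=\operatorname{End}_\Gamma(\widetilde N)$, and choose $f$ with $\operatorname{add}\Gamma f=\operatorname{add}\widetilde Ne$. Then (R) holds, and $f\widetilde Ne$ is an invertible $f\Gamma f$-$e\Delta e$-bimodule. So restriction corresponds to $\Delta\mapsto e\Delta e$.

If $A\subseteq C$ is reduced stable and satisfies (b), then $\Lambda[C]$ defines an element of $\operatorname{St}_e(\Lambda)$ by Proposition 3.4. Also $e\Lambda[C]e=C$.

Conversely, let $\Lambda\subseteq\Delta$ represent an element of $\operatorname{St}_e(\Lambda)$, and put $C=e\Delta e$. We can choose a support idempotent $\varepsilon$ for $\Delta/\Lambda$ inside $A$. By Lemmas 2.2 and 2.3, it is $\nu$-stable in both $\Lambda$ and $\Delta$, and
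$$\Delta/\Lambda\in\operatorname{add}(\Lambda\varepsilon\otimes\varepsilon\Lambda),\qquad K(\Delta|\Lambda)\in\operatorname{add}(\Delta\varepsilon\otimes\varepsilon\Delta).$$
Lemma 3.1 gives $\Delta\cong\Lambda[C]$. It remains to show that $A\subseteq C$ is stable, is reduced, and satisfies (b).

*It is stable.* Multiplying by $e$ on both sides and using Lemma 3.2, we get
$$C/A\in\operatorname{add}(A\varepsilon\otimes\varepsilon A),\qquad K(C|A)\in\operatorname{add}(C\varepsilon\otimes\varepsilon C).$$
By Lemma 3.3, $\varepsilon$ is $\nu$-stable in $C$. By (3), $K(C|A)$ is projective and injective, so $C\otimes_AC\to C$ splits.

*It is reduced.* Let $W_0$ be a projective summand of ${}_CC_A$. By Lemma 2.3(3), it lies in $\operatorname{add}(C\varepsilon\otimes\varepsilon A)$. Put $S=\Delta\otimes\Lambda^{\mathrm{op}}$ and $g=e\otimes e$, and let $W=Sg\otimes_{gSg}W_0$. Then $gW=W_0$ and $W\in\operatorname{add}S(\varepsilon\otimes\varepsilon)$. The idempotent $\varepsilon\otimes\varepsilon$ is $\nu$-stable in $S$, so
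$$W\in\operatorname{add}Sg\ \cap\ \operatorname{add}D(gS).$$
It follows that, for every $S$-module $Y$, the maps
$$\operatorname{Hom}_S(W,Y)\to\operatorname{Hom}_{gSg}(W_0,gY),\qquad\operatorname{Hom}_S(Y,W)\to\operatorname{Hom}_{gSg}(gY,W_0)$$
are bijective. Hence the splitting $W_0\to C\to W_0$ lifts to a splitting $W\to\Delta\to W$. Since $\Lambda\subseteq\Delta$ is reduced, $W=0$, and so $W_0=0$.

*It satisfies (b).* The module $\Lambda e\otimes_A(C/A)$ lies in $\operatorname{add}\Lambda\varepsilon$, so $\rho$ is bijective on it by Lemma 3.3. This is (c), which is equivalent to (b).

2. Let $e$ be $\nu$-stable. Suppose that $z$ is a primitive idempotent in a separable block of $A$. The module $\Lambda z$ lies in $\operatorname{add}\Lambda e=\operatorname{add}D(e\Lambda)$. So it has simple top and simple socle, and neither is annihilated by $e$. As $e\Lambda z=Az$ is simple, $\Lambda z$ is simple.

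Being also projective and injective, $\Lambda z$ belongs to a simple block of $\Lambda$. This block is Morita equivalent to $zAz$, so it is separable, a contradiction. Thus $A$ has no separable blocks. (This argument follows [HX, Section 2.3].)

By Lemma 3.3, $\rho$ is bijective on all of $\operatorname{add}\Lambda e$. So every class in $\operatorname{St}(A)$ satisfies (c), and part 1 applies.

3. By Lemma 2.2, every defect is $\nu$-stable as a left module. Hence $\operatorname{St}_e(\Lambda)=\operatorname{St}(\Lambda)$, and part 2 applies. ∎

**Example 4.1.** The obstruction in Theorem A does occur. Take $A=k[x]/(x^3)$ and $\Lambda=\begin{pmatrix}A&k\\0&k\end{pmatrix}$. The indecomposable modules $\Lambda e$ and $D(e\Lambda)$ have dimensions $3$ and $4$, so (b) forces $P=0$. The syzygy equivalence of $A$ therefore does not extend to $\Lambda$.

Write $\ell(\Lambda)$ for the number of isomorphism classes of simple $\Lambda$-modules. Say that $\Lambda$ has property (AR) if $\ell(\Gamma)=\ell(\Lambda)$ for all $[\Gamma,\widetilde N]\in\operatorname{St}(\Lambda)$, as the Auslander–Reiten conjecture on stable equivalences predicts.

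**Corollary 4.2.** *Let $\Lambda$ have no separable blocks. If $\Lambda$ has (AR), then so does $e\Lambda e$ for every $\nu$-stable $e$. In particular, (AR) passes from a symmetric algebra to all its corners. Moreover, $\Lambda$ has (AR) if and only if its Frobenius part does.*

*Proof.* In Theorem A, the isomorphism $\Gamma/\Gamma f\Gamma\cong\Lambda/\Lambda e\Lambda$ gives $\ell(\Gamma)-\ell(\Lambda)=\ell(B)-\ell(A)$. Apply Theorem B. ∎

The passage from the Frobenius part to $\Lambda$ goes back to Martínez-Villa [MV]. The passage to corners is the part that needs the extension theorem.

## 5. Auslander–Yoneda algebras

A set $\Phi\subseteq\mathbb N$ containing $0$ is *admissible* if, whenever $p,q,r$ and $p+q+r$ lie in $\Phi$, we have $p+q\in\Phi\iff q+r\in\Phi$. The spaces
$$E_A^\Phi(X,Y)=\bigoplus_{i\in\Phi}\operatorname{Ext}^i_A(X,Y)$$
are the morphism spaces of an additive category. Composition is the Yoneda product, with components of degree outside $\Phi$ set to zero [CPX, Section 2.2]. Put $E_A^\Phi(X)=E^\Phi_A(X,X)$.

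Up to Morita equivalence, $E^\Phi_A(X)$ depends only on $\operatorname{add}X$. We may therefore assume that $A$ is a summand of the generator $X$. Let $\Lambda=E_A^\Phi(X)$, and let $e$ be the projection onto $A$. Then $e\Lambda e=A$, and $e\Lambda=\operatorname{Hom}_A(A,X)=X$ lies in degree zero. Write $\Lambda_+$ for the positive-degree part of $\Lambda$.

**Lemma 5.1.** *Assume (H). If both $V$ and $\nu V$ are projective $\Lambda$-modules, then $V\in\operatorname{add}\Lambda e$. The converse holds if $X$ is also a cogenerator.*

*Proof.* We may assume $V=\Lambda e_j$ and $D(e_j\Lambda)\cong\Lambda e_i$, where $e_i,e_j$ are the projections onto indecomposable summands $X_i,X_j$ of $X$. Then the right module $e_j\Lambda$ has simple socle.

We claim that $e_j\Lambda_+=0$. This is clear if $\Phi=\{0\}$. Otherwise choose $0\neq u\in\operatorname{Hom}_A(X_j,A)$. The nonzero submodule $u\Lambda=ue\Lambda$ of $e_j\Lambda$ lies in degree zero, so it meets the submodule $e_j\Lambda_+$ trivially. Since the socle is simple, the claim follows.

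Hence $\Lambda_+$ annihilates $D(e_j\Lambda)\cong\Lambda e_i$, so $\Lambda e_i=\operatorname{Hom}_A(X,X_i)$. Every nonzero map $X\to X_i$ has nonzero composite with some map $A\to X$. Thus $e$ does not annihilate $\operatorname{soc}\Lambda e_i\cong\operatorname{top}\Lambda e_j$, which means that $\Lambda e_j\in\operatorname{add}\Lambda e$.

If $X$ is a cogenerator, then $\nu(\Lambda e)=DX\cong\operatorname{Hom}_A(X,DA)=E^\Phi_A(X,DA)$ is projective. ∎

### Proof of Theorem C

1. Let $C=\operatorname{End}_B(N)=A\oplus P$, with support idempotent $\varepsilon$. The module $A\varepsilon$ is injective, so
$$\Lambda\varepsilon=\operatorname{Hom}_A(X,A\varepsilon)=\operatorname{Hom}_A(e\Lambda,A\varepsilon).$$
This space is finite-dimensional, and the identification is $\rho_{\Lambda\varepsilon}$. By Lemma 3.3, $\varepsilon$ is $\nu$-stable in $\Lambda$. By Proposition 3.4, $\Lambda\subseteq\Lambda[C]$ is stable. It remains to identify $\Lambda[C]$ with $\Delta'=E^\Phi_B(N\otimes_AX)$.

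The exact functor $N\otimes_A-$ gives an algebra map $\alpha:\Lambda\to\Delta'$. For an $A$-bimodule $W$ that is projective on the right, put
$$F(W)=E^\Phi_A(X,W\otimes_AX).$$
This is a $\Lambda$-bimodule, with right action through the exact functor $W\otimes_A-$. The functor $F$ is additive.

The adjunction of exact functors $(N\otimes_A-,M\otimes_B-)$ passes to bounded derived categories and commutes with shifts. It gives a $\Lambda$-bimodule isomorphism $\Delta'\cong F(C)$ under which $\alpha$ becomes $F(\eta)$. So $\alpha$ is injective with cokernel $F(P)$.

Since $A\varepsilon$ is injective,
$$F(A\varepsilon\otimes\varepsilon A)=\operatorname{Hom}_A(X,A\varepsilon)\otimes\varepsilon X=\Lambda\varepsilon\otimes\varepsilon\Lambda.$$
This identification respects the two actions of $\operatorname{End}_A(X)$, and $\Lambda_+$ acts as zero on both sides for degree reasons. So it is an isomorphism of $\Lambda$-bimodules. By Lemma 2.2, $\Delta'/\Lambda\in\operatorname{add}(\Lambda\varepsilon\otimes\varepsilon\Lambda)$.

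Finally $e\Delta'e=E_B^\Phi(N)=\operatorname{End}_B(N)=C$ as extensions of $A$. Lemma 3.1 gives $\Delta'\cong\Lambda[C]$.

2. First, $\Lambda$ has no separable blocks. Indeed, $eE_A^\Phi(X,X_i)=X_i\neq0$ for every indecomposable summand $X_i$ of $X$, so $e$ has a nonzero component in each block of $\Lambda$. A separable block of $\Lambda$ would therefore give one of $A$.

By the proof of part 1, every class in $\operatorname{St}(A)$ satisfies (b). By Lemmas 2.2 and 5.1, $\operatorname{St}_e(\Lambda)=\operatorname{St}(\Lambda)$. Theorem B(1) now gives the bijection, and the proof of part 1 identifies the target algebras.

3. By part 2, $E_B^{\Phi'}(Y)$ is Morita equivalent to $E_{B'}^\Phi(Y')$, where $Y'=N'\otimes_AX$ for some reduced equivalence $(M',N')$ from $A$ to an algebra $B'$.

The module $Y'$ is a generator. It is a cogenerator because $N'\otimes_ADA\cong\operatorname{Hom}_A(M',DA)\cong DM'$ and $M'_{B'}$ is a progenerator.

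The triple $(B',Y',\Phi)$ also satisfies (H). To see this, suppose $\Phi\ne\{0\}$ and let $Z$ be a nonzero summand of $Y'$. Then $M'\otimes_{B'}Z$ is a nonzero module in $\operatorname{add}X$, so
$$\operatorname{Hom}_{B'}(Z,N')\cong\operatorname{Hom}_A(M'\otimes_{B'}Z,A)\neq0.$$
As $N'$ is projective over $B'$, we get $\operatorname{Hom}_{B'}(Z,B')\neq0$.

For a generator-cogenerator satisfying (H), Lemma 5.1 describes $\operatorname{add}\Lambda e$ in Morita invariant terms. Since $A=\operatorname{End}_\Lambda(\Lambda e)$ and $X=\operatorname{Hom}_\Lambda(\Lambda e,\Lambda)$, the Morita class of $\Lambda$ determines the pair $(A,\operatorname{add}X)$ up to Morita equivalence.

Apply this to $E^\Phi_{B'}(Y')$ and $E_B^{\Phi'}(Y)$. We obtain a Morita equivalence from $B'$ to $B$ that carries $\operatorname{add}Y'$ to $\operatorname{add}Y$. Composing it with $(M',N')$ gives the required equivalence from $A$ to $B$. The last assertion follows from part 1. ∎

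**Example 5.2.** Part 2 fails without (H), even for a generator-cogenerator and finite $\Phi$. Let $A$ be the path algebra of $1\to2\to3$, let $X$ be the sum of all its indecomposable modules, and let $\Phi=\{0,1\}$.

The only indecomposable projective-injective $A$-module has non-isomorphic top and socle. So the Frobenius part of $A$ is zero, and $\operatorname{St}(A)$ is a point.

On the other hand, $\Lambda=\bigoplus_{i\in\mathbb Z}\operatorname{Hom}_{D^b(A)}(X,X[i])$ is self-injective, because the Serre functor of $D^b(A)$ permutes the indecomposable summands of $X$ up to shift. Also $\operatorname{rad}^2\Lambda\neq0$, since $\operatorname{rad}^2A\ne0$. Hence the syzygy equivalence of $\Lambda$, which is of Morita type, sends some simple module to a non-simple indecomposable module. It is thus not a Morita equivalence, and $\operatorname{St}(\Lambda)$ has more than one element. Theorem B still applies to $\Lambda$, whose Frobenius part is $\Lambda$ itself.
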